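\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ir}{{\rm i}}
\newcommand{\uno}{{\bf 1}}
\newcommand{\tU}{\widetilde U}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norma}[1]{\|#1\|}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

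\title{A fixed point proof of reducibility for the 1-d Schr\"odinger
equation with unbounded quasiperiodic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bambusi's reducibility theorem for the
Schr\"odinger equation on $\R$ with a polynomial potential and a small,
unbounded, time quasiperiodic perturbation. The proof contains no KAM
iteration. Finitely many conjugations make the order of the perturbation
negative, and a single contraction, built on an elementary paraproduct,
then diagonalizes the system. As a byproduct, one smallness condition
suffices for all Sobolev norms and all derivatives in the angles.
\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{schro}
\ir\dot\psi=\big(H_0+\epsilon W(\omega t)\big)\psi\ ,\qquad
H_0:=-\partial_{xx}+V(x)\ ,\quad x\in\R\ .
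\end{equation}
Here $V$ is a single well polynomial of degree $2l\ge2$, and $W(\phi)$,
$\phi\in\T^n$, is a smooth family of pseudodifferential operators with
symbol of size $(1+\xi^2+x^{2l})^{\beta/2l}$. The equation is called
reducible if a unitary change of unknown, quasiperiodic in time, makes it
autonomous.

Bambusi \cite{Bam18} proved that \eqref{schro} is reducible for small
$\epsilon$ and most $\omega$ when $\beta<l+1$, and also when
$\beta<(3l+1)/2$ if the symbol has zero mean on the classical orbits. Our
purpose is to give a much shorter proof of this theorem. We recover all of
its conclusions and improve one of them: the threshold on $\epsilon$ no
longer depends on the regularity required of the transformation. We do not
discuss the supplement of \cite{Bam18} on perturbations of order $2l$, nor
the later extensions to other perturbations.

Earlier results include \cite{DS96,BG01,LY10} for superquadratic potentials
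and \cite{Com87,Wan08,GT11} for the harmonic oscillator. The proof in
\cite{Bam18} follows the strategy of \cite{PT01,BBM14} and has four stages:
a pseudodifferential normal form, organized differently for $l=1$ and
$l>1$; an iterative diagonalization of its autonomous part; an analytic KAM
iteration; and an outer iteration, by analytic approximation, which handles
smooth perturbations. An abstract version of the normal form was given in
\cite{BGMR21}. The papers \cite{Bam17,BM18} enlarge the class of
perturbations (up to $\beta<2l$ in \cite{BM18}), and both conclude by
invoking the KAM theorem of \cite{Bam18}.

We keep only the first stage, in a reduced form. It uses one homological
equation, the same for every $l$, and it stops as soon as the remainder has
negative order. The other three stages are replaced by one application of
the contraction principle (Theorem~\ref{fix}). Every object is defined for
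all $\omega$, so neither Whitney smoothness nor nested Cantor sets appear.
The second Melnikov conditions are imposed once, on the final eigenvalues.
The only results we quote are the Weyl calculus and the asymptotics of the
eigenvalues of $H_0$, which are also inputs of \cite{Bam18}.

The idea that Bony's paraproduct \cite{Bon81} turns a small divisor problem
into an ordinary fixed point problem is taken from Alazard and Shao
\cite{AS23,AS24}. The work closest to ours is \cite{AS24}, where
$\omega\cdot\partial_\phi+A(\phi)$, with $A$ a small odd finite matrix, is
reduced to $\omega\cdot\partial_\phi$ in this way. From it also come the
Neumann series argument which leads back to the true conjugacy equation,
and the extension of the inverse divisors to all frequencies. In that
theorem the divisors are $\omega\cdot k$. Here infinitely many unknown
eigenvalues enter the divisors, and the transformation has to be unitary.
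We work with $\ell^1$ versions of the decay norms of \cite{BB13,BBM14}. In
these norms a sharp cutoff defines the paraproduct, and all the
paradifferential calculus we need is Lemma~\ref{para}. The ansatz
$U=\uno+T_UX$ and the accompanying commutator are of the kind used in
paracontrolled calculus \cite{GIP15}.

\vskip6pt
Sect.~\ref{main} contains the statement. Sect.~\ref{trans} lists the quoted
facts and studies the unitary transformations used in Sect.~\ref{smoo} to
lower the order of the perturbation. The contraction argument is in
Sect.~\ref{contr}. Sect.~\ref{meas} estimates the set of resonant
frequencies and ends the proof. Two lemmas on symbols are proved in the
appendix.

\section{Statement of the main result}\label{main}

Let $l\ge1$ be an integer and put
$\lambda(x,\xi):=(1+\xi^2+x^{2l})^{1/2l}$.

\begin{definition}
$S^m$ is the Fr\'echet space of the functions $f\in C^\infty(\R^2)$ such
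that $|\partial_\xi^a\partial_x^bf|\le C_{ab}\,\lambda^{m-la-b}$ for all
$a,b\ge0$. The Weyl quantization of $f$ is denoted by $f^w$.
\end{definition}

The potential is a real polynomial of degree $2l$ with $V(0)=0$ and
$xV'(x)>0$ for $x\ne0$. For $l=1$ we normalize it to $V=x^2$. Let
$\lambda_1<\lambda_2<\dots$ be the eigenvalues of $H_0$ and $e_j$ its
normalized eigenfunctions. Operators are identified with their matrices in
this basis. For $s\in\R$, $\cH^s$ is the space of the $\psi=\sum\psi_je_j$
with $\sum j^{2s}|\psi_j|^2<\infty$, and $B(\cH^{s};\cH^{s'})$ is the space
of bounded operators from $\cH^s$ to $\cH^{s'}$.

For $E>0$ the level set $\{h_0=E\}$ of $h_0:=\xi^2+V(x)$ is a periodic
orbit of the Hamiltonian flow of $h_0$. We denote its period by
$2\pi/\nu(E)$, and the time average of a symbol $f$ along these orbits by
$\jb f$. The perturbation is the Weyl quantization of a real symbol, also
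called $W$, of class $C^\infty(\T^n;S^\beta)$ with $\beta\ge0$. Set
$$
\tilde\beta:=2\beta-2l\quad\text{if }\jb W\equiv0\ ,\qquad
\tilde\beta:=\beta\quad\text{otherwise}\ ,\qquad \Omega:=[1,2]^n\ .
$$

\begin{theorem}\label{thm}
Let $\tilde\beta<l+1$. There are $\epsilon_*,C_\lambda>0$ and closed sets
$\Omega(\epsilon)\subset\Omega$, $|\epsilon|<\epsilon_*$, with the following
property. For $\omega\in\Omega(\epsilon)$ there is a family
$\Phi_\omega(\phi)$, $\phi\in\T^n$, of unitary operators on $L^2$ such that
the substitution $\psi=\Phi_\omega(\omega t)\varphi$ turns \eqref{schro}
into
\begin{equation}\label{dla}
\ir\dot\varphi=\diag(\lambda_j^\infty)\varphi\ ,\qquad
\lambda_j^\infty\in\R\ ,\qquad
|\lambda_j^\infty-\lambda_j|\le
C_\lambda|\epsilon|\,j^{\frac{\tilde\beta}{l+1}}\ .
\end{equation}
Moreover, for every $s\in\R$ and every integer $r\ge0$:
\begin{itemize}
\item[1.] $|\Omega\setminus\Omega(\epsilon)|\to0$ as $\epsilon\to0$;
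\item[2.] $\Phi_\omega(\phi)$ and its inverse are bounded on $\cH^s$,
uniformly in $\phi$;
\item[3.] $\Phi_\omega\in C^r(\T^n;B(\cH^{s+s_r};\cH^s))$ for some $s_r$
independent of $s,\epsilon,\omega$;
\item[4.] $\norma{\Phi_\omega(\phi)-\uno}_{B(\cH^{s+\beta/(l+1)};\cH^s)}
\le C_s|\epsilon|^{1/2}$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{Bam18} (Theorem 2.4 there). In that
statement items 2 and 3 require $\epsilon$ to be small in terms of $s$ and
$r$, and item 4 has the loss $\beta$ in place of $\beta/(l+1)$. The
uniformity in $r$ was left open in \cite[Remark 2.6]{Bam18}.
\end{remark}

\begin{remark}
The condition $\beta\ge0$ is implicit in \cite{Bam18}, whose item 4 fails
without it. Indeed, for $W=\cos\phi_1\,H_0^{\beta/2l}$ the equation
decouples, and the $j$-th diagonal entry of $\Phi_\omega$ has to oscillate
by an amount of order $\epsilon j^{\beta/(l+1)}$. For $\beta<0$ this is not
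$O(j^\beta)$. Our proof still applies to $\beta<0$, with item 4 in
$B(\cH^s;\cH^s)$ and, if $\jb W\equiv0$, with
$\max\{\tilde\beta,\beta-2l-2\}$ in place of $\tilde\beta$.
\end{remark}

\begin{example}
For the Duffing oscillator, $V=x^4$ and $W=x^3f(\phi)$, one has
$\jb W\equiv0$ and $\tilde\beta=2<3$. For the harmonic oscillator every
$\beta<2$ is allowed.
\end{example}

\section{Time dependent unitary transformations}\label{trans}

\subsection{Notation and standard facts}

We write $A\preceq B$ for $A\le CB$, and $A\asymp B$ for
$A\preceq B\preceq A$. Integer vectors carry the $\ell^1$ norm, frequencies
the sup norm, and $\jb k:=1+|k|$. Lipschitz constants $\Lip$ refer to the
variable $\omega\in\Omega$.

We rescale orders to match the spaces $\cH^s$. Let $\Sigma^m$ be the space
of smooth functions of the parameters
$(\phi,\omega,\epsilon)\in\T^n\times\Omega\times[-1,1]$ with values in
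$S^{(l+1)m}$, and let $\Psi^m$ be the space of their Weyl quantizations.
Further parameters $t\in[0,1]$ are allowed. With
$$
d:=\frac{2l}{l+1}\in[1,2)\ ,\qquad \mu:=\frac{\beta}{l+1}\ ,\qquad
\tmu:=\frac{\tilde\beta}{l+1}<1\ ,
$$
we have $H_0\in\Psi^d$ and $W\in\Psi^\mu$, and $\tmu=2\mu-d$ if
$\jb W\equiv0$. The following three facts are used without proof.

\begin{itemize}
\item[(F1)] (\cite{HR82b}; \cite[\S18.5--18.6]{Hor85}.) Let $f\in\Sigma^m$,
$g\in\Sigma^{m'}$ and
$\{f,g\}:=\partial_\xi f\partial_xg-\partial_xf\partial_\xi g
\in\Sigma^{m+m'-1}$. Then $f^w\in B(\cH^{s+m};\cH^s)$ for all $s$, $f^w$ is
symmetric if and only if $f$ is real, and
$$
f^wg^w-(fg)^w\in\Psi^{m+m'-1}\ ,\qquad
\ir[f^w,g^w]-\{f,g\}^w\in\Psi^{m+m'-3}\ .
$$
All these operations are continuous in $f$ and $g$.

\item[(F2)] $\bigcap_s\cH^s$ is the Schwartz space \cite{HR82b}. Hence, by
the kernel theorem, any given Schwartz seminorm of the Weyl symbol of an
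operator $F$ is $\preceq\norma F_{B(\cH^{-s};\cH^s)}$ if $s$ is large
enough.

\item[(F3)] (\cite{HR82a}.) There is a complete asymptotic expansion
$\lambda_j\sim j^d\sum_{a\ge0}c_aj^{-a/(l+1)}$ with $c_0>0$. As the
eigenvalues are positive and simple, it follows that
\begin{equation}\label{gap}
\lambda_j\asymp j^d\ ,\qquad
|\lambda_i-\lambda_j|\asymp|i-j|\max(i,j)^{d-1}\ .
\end{equation}
For $l=1$ one has $\lambda_j=2j-1$ and $\nu\equiv2$.
\end{itemize}

Let $\cM^m$ be the space of the matrices which, together with each of their
derivatives in $(\phi,\omega)$, satisfy
$|F_{ij}|\preceq j^m\jb{i-j}^{-a}$ for every $a$, uniformly in the
parameters. Since $i/j\le\jb{i-j}$, one may equally write $i^m$ for $j^m$.

\begin{lemma}\label{decay}
$\Psi^m\subset\cM^m$, with bounds uniform on bounded sets of symbols.
\end{lemma}

\begin{proof}
If $F\in\Psi^m$, then $\ad_{H_0}^aF\in\Psi^{m+a(d-1)}$ by (F1). Applying
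this operator to $e_j$ gives
$|\lambda_i-\lambda_j|^a|F_{ij}|\preceq j^{m+a(d-1)}$ for all $a\ge0$. Now
use \eqref{gap}. The same applies to the derivatives of $F$.
\end{proof}

\subsection{Conjugation by a flow}

The next lemma is known (see \cite{MR17,Bam18} and
\cite[Lemma 3.2]{BGMR21}); we include a proof.

\begin{lemma}\label{flow}
Let $X\in\Psi^m$ be symmetric, with $m<1$.
\begin{itemize}
\item[(i)] $\ir X$ generates a unitary group, bounded on each $\cH^s$
uniformly in the parameters and in $|t|\le1$. The operator $e^{\ir X}$ is a
$C^r$ function of the parameters with values in $B(\cH^{s+r+1};\cH^s)$, and
$\norma{e^{\ir\epsilon X}-\uno}_{B(\cH^{s+m};\cH^s)}\preceq|\epsilon|$.
\item[(ii)] If $F\in\Psi^{m'}$, then
$e^{\ir\epsilon X}Fe^{-\ir\epsilon X}-F\in\epsilon\Psi^{m+m'-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $N:=\diag(j)$, and let $X_J$ be obtained from $X$ by setting to zero
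the entries with $\max(i,j)>J$. Since
$|(i/j)^s-1|\preceq j^{-1}\jb{i-j}^{|s|+2}$, Lemma~\ref{decay} shows that
the entries of $N^sX_JN^{-s}-X_J$ are $O(\jb{i-j}^{-2})$, uniformly in $J$.
So $N^sX_JN^{-s}$ is a selfadjoint operator plus a uniformly bounded one,
and $e^{\ir tX_J}$ has norm at most $e^{C_s|t|}$ on $\cH^s$. As $m<1$, we
have $X_J\to X$ in $B(\cH^{s+1};\cH^s)$. Duhamel's formula
\begin{equation}\label{duh}
e^{\ir X'}-e^{\ir X}
=\ir\int_0^1e^{\ir tX'}(X'-X)e^{\ir(1-t)X}\,dt\ ,
\end{equation}
applied to the truncations, shows that $e^{\ir tX_J}$ converges in that
space, hence strongly on $\cH^s$. The limit is the required group, and it
inherits the bounds and \eqref{duh}. The last estimate in (i) follows from
\eqref{duh}. By iterating \eqref{duh}, a derivative of order $r$ of
$e^{\ir X}$ is a sum of integrals of products of exponentials and at most
$r$ derivatives of $X$. It is therefore bounded with loss $r$ and Lipschitz
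with loss $r+1$.

(ii) The operators $F_a:=(\ir\ad_X)^aF$ belong to $\Psi^{m'-a(1-m)}$, and
$$
e^{\ir X}Fe^{-\ir X}=\sum_{a\le M}\frac{F_a}{a!}
+\int_0^1\frac{(1-t)^M}{M!}\,e^{\ir tX}F_{M+1}e^{-\ir tX}\,dt\ .
$$
Given $r$ and $s$, by (i) the integral is $C^r$ with values in
$B(\cH^{-s};\cH^s)$ when $M$ is large. By (F2), every seminorm of the symbol
of the left hand side in $\Sigma^{m'}$ is then finite. So conjugation
preserves each class $\Psi^{m'}$. It remains to write the difference in (ii)
as $\epsilon\int_0^1e^{\ir t\epsilon X}F_1e^{-\ir t\epsilon X}dt$.
\end{proof}

Put $K:=-\ir\omega\cdot\partial_\phi+H_0$, acting on smooth functions from
$\T^n$ to the Schwartz space. An identity
$\Phi^{-1}(K+\epsilon B)\Phi=K+\epsilon B^+$ says that
$\psi=\Phi(\omega t)\varphi$ carries the Schr\"odinger equation with
perturbation $\epsilon B$ to the one with perturbation $\epsilon B^+$. For
$\Phi=e^{-\ir\epsilon X}$, differentiating
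$e^{\ir t\epsilon X}Ke^{-\ir t\epsilon X}$ in $t$ shows that this identity
holds with
\begin{equation}\label{Bplus}
B^+:=e^{\ir\epsilon X}Be^{-\ir\epsilon X}
-\int_0^1e^{\ir t\epsilon X}Ge^{-\ir t\epsilon X}\,dt\ ,
\end{equation}
provided $G=\ir[K,X]=\omega\cdot\partial_\phi X+\ir[H_0,X]$.

\section{Lowering the order of the perturbation}\label{smoo}

For $0<\gamma\le1$ consider the closed set
$$
\Omega_\gamma:=\big\{\omega\in\Omega:\
|\omega\cdot k+2k_0|\ge\gamma\jb k^{-n-1}\ \text{ for all }
(k,k_0)\in\Z^{n+1}\setminus\{0\}\big\}\ .
$$
Each $k\ne0$ removes $O(|k|)$ slabs of width $O(\gamma|k|^{-n-2})$, so
$|\Omega\setminus\Omega_\gamma|\preceq\gamma$. We fix $\gamma$ so small that
$\Omega_\gamma\neq\emptyset$. In the rest of this section constants may
depend on $\gamma$.

\subsection{Solution of the homological equation}

Let $\widetilde\Sigma^m$ be the space of the real smooth functions
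$z(E,\omega,\epsilon)$, $E\ge0$, which satisfy
$|\partial_E^az|\preceq\jb E^{m/d-a}$ for all $a$, together with their
derivatives in $(\omega,\epsilon)$. For such $z$ the chain rule gives
$z(h_0)\in\Sigma^m$. To solve the homological equation we cut off the
divisors smoothly near the resonances, a familiar device (see e.g.\
\cite{BLM20}).

\begin{lemma}\label{homo}
Let $F=f^w\in\Psi^m$ be symmetric. There are $z\in\widetilde\Sigma^m$ and
symmetric $X,G\in\Psi^m$, defined for all $\omega\in\Omega$, such that
$$
F-G-z(h_0)^w\in\Psi^{m-1}\ ,\qquad
G=\ir[K,X]\quad\text{for }\omega\in\Omega_\gamma\ .
$$
If $\jb f\equiv0$, then $z=0$, $X\in\Psi^{m-d+1}$ and $F-G\in\Psi^{m-2}$.
\end{lemma}

\begin{proof}
We use the energy--angle coordinates $(E,\theta)$ of Lemma~\ref{angle}, in
which $\{h_0,\cdot\}=\nu(E)\partial_\theta$. Let $\eta$ be a smooth, real,
even function with $\eta(t)=0$ for $|t|\le1/2$ and $\eta(t)=1$ for
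$|t|\ge1$. Expand
$$
\eta(h_0/4)f=\sum_{k,k_0}f_{k,k_0}(E)\,e^{\ir(k\cdot\phi+k_0\theta)}\ .
$$
By Lemma~\ref{angle}, a series of this form, supported in $E\ge2$, is in
$\Sigma^m$ exactly when its coefficients and each of their derivatives are
$O(E^{m/d}(\jb k+|k_0|)^{-a})$ for every $a$. Here and below the derivatives
are $E\partial_E$, $\partial_\omega$, $\partial_\epsilon$. Define
$z:=f_{0,0}$ and
$$
D:=\omega\cdot k+k_0\nu(E)\ ,\qquad
g_{k,k_0}:=\frac{\eta(\gamma^{-1}\jb k^{n+1}D)}{D}\ ,\qquad
\chi:=-\ir\sum_{k,k_0} g_{k,k_0}f_{k,k_0}\,
e^{\ir(k\cdot\phi+k_0\theta)}\ ,
$$
with $g_{k,k_0}=0$ where $D=0$. The function $\chi$ is real, because $g$ is
odd in $(k,k_0)$.

The $a$-th derivative of $t\mapsto\eta(ct)/t$ is $O(|t|^{-a-1})$ uniformly
in $c>0$, and the derivatives of $D$ are $O(\jb k+|k_0|\nu)$. On the support
of $g_{k,k_0}$ we have
$$
\jb k+|k_0|\nu\le3\jb k+|D|\preceq\jb k^{n+2}|D|\ .
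$$
Hence the derivatives of order $a\ge0$ of $g_{k,k_0}$ are
$O\big(\jb k^{(n+2)(a+1)}/(1+|k_0|\nu)\big)$, and $\chi\in\Sigma^m$. If
$\jb f\equiv0$, only the terms with $k_0\ne0$ are present. Since
$\nu\asymp E^{(d-1)/d}$, in that case $\chi\in\Sigma^{m-d+1}$.

Let $\omega\in\Omega_\gamma$ and $(k,k_0)\ne0$. Then $Dg_{k,k_0}=1$ if
$k_0=0$ or $l=1$. Therefore, on $\Omega_\gamma$,
\begin{align*}
&\omega\cdot\partial_\phi\chi+\{h_0,\chi\}=f-z(h_0)-r\ ,\\
&r:=(1-\eta(h_0/4))f+\sum_{k,\ k_0\ne0}(1-Dg_{k,k_0})f_{k,k_0}\,
e^{\ir(k\cdot\phi+k_0\theta)}\ ,
\end{align*}
where the sum is omitted if $l=1$. The last formula defines a real symbol
$r$ for all $\omega\in\Omega$, and $r$ belongs to every $\Sigma^{m'}$.
Indeed, its first term has compact support. In the sum, the derivatives of
$1-Dg_{k,k_0}$ are bounded by powers of $\jb k$, and each term is supported
where $\nu(E)\le1+2|k|$. For $l>1$ this bounds $E$ by a power of $\jb k$, so
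the rapid decay in $k$ gives rapid decay in $E$.

Finally take $X:=\chi^w$ and
$G:=(f-z(h_0)-r)^w+\big(\ir[H_0,X]-\{h_0,\chi\}^w\big)$. By (F1) the last
bracket has order $m+d-3<m-1$, and order $m-2$ if $\jb f\equiv0$.
\end{proof}

\subsection{The smoothing theorem}

Denote by $[B]$ the diagonal part of the average of $B$ over $\T^n$. Put
$$
\delta:=-\tmu\quad\text{if }\tmu<0\ ,\qquad
\delta:=(1-\tmu)/2\quad\text{if }\tmu\ge0\ .
$$
In both cases $\delta>0$ and $-\delta\le\tmu$.

\begin{theorem}\label{smooth}
There are symmetric operators $X_a\in\Psi^{m_a}$, $a=1,\dots,M$, with
$m_a<1$, $m_a\le\mu$ and $M$ independent of $\gamma$, and a symmetric
$B\in\Psi^{\tmu}$, such that
$\Phi_1:=e^{-\ir\epsilon X_1}\cdots e^{-\ir\epsilon X_M}$ satisfies
$$
\Phi_1^{-1}(K+\epsilon W)\Phi_1=K+\epsilon B\qquad
\text{for }\omega\in\Omega_\gamma\ .
$$
Moreover $B-[B]\in\cM^{-\delta}$, and the entries of $[B]=\diag(b_j)$
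satisfy
\begin{align}
\label{b1}
|b_i-b_j|+\Lip(b_i-b_j)&\preceq(i-j)\,j^{-\delta}
&&\text{on }\Omega,\text{ for }i>j\ ,\\
\label{b2}
|b_j|&\le(C_0+C_\gamma|\epsilon|)\,j^{\tmu}&&\text{on }\Omega_\gamma\ ,
\end{align}
where $C_0$ does not depend on $\gamma$.
\end{theorem}

\begin{proof}
Start from $B=W$. At each step we take $X$ and $G$ from Lemma~\ref{homo} and
replace $B$ by the operator \eqref{Bplus}. It is symmetric and defined for
all $\omega$, and it is the transformed perturbation when
$\omega\in\Omega_\gamma$.

If $\jb W\equiv0$, we make a preliminary step with $F=W$. Here
$\mu<(d+1)/2\le d$, so $\tmu<\mu$ and $X$ has order $\mu-d+1<1$. By
Lemma~\ref{flow},
\begin{equation}\label{step}
B^+\in B-G+\epsilon\Psi^{\tmu}\ .
\end{equation}
Since $B-G\in\Psi^{\mu-2}$ and $\mu-2\le2\mu-d$, we get
$B^+\in\Psi^{\tmu}$.

In either case we now have $B=z(h_0)^w+F$, with
$z\in\widetilde\Sigma^{\tmu}$, $F\in\Psi^m$ and $m\le\tmu$. Initially $z=0$
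and $m=\tmu$. Suppose $m>-\delta$, which forces $\tmu\ge0$.
Lemma~\ref{homo}, applied to $F$, gives $X$, $G$ and $z'$, and
Lemma~\ref{flow} gives
$$
B^+\in B-G+\epsilon\Psi^{m+\tmu-1}\subset
(z+z')(h_0)^w+\Psi^{m-(1-\tmu)}\ .
$$
So \eqref{step} holds again, and $m$ has dropped by $1-\tmu$. After finitely
many steps $m\le-\delta$.

At this point either $z=0$, or $z\in\widetilde\Sigma^{1-\delta}$ with
$0<1-\delta<1$. Lemmas~\ref{decay} and~\ref{func} give
$B-\diag(z(\lambda_j))\in\cM^{-\delta}$, and hence
$B-[B]\in\cM^{-\delta}$. By \eqref{gap} and the mean value theorem,
$z(\lambda_{j+1})-z(\lambda_j)$ and its gradient in $\omega$ are
$O(j^{-\delta})$. This proves \eqref{b1}.

On $\Omega_\gamma$ we have
$[G]=\big[\,\omega\cdot\partial_\phi X+\ir[H_0,X]\,\big]=0$. Adding up the
relations \eqref{step}, we find
$|b_j-[W]_{jj}|\le C_\gamma|\epsilon|j^{\tmu}$ there. Taking $\epsilon=0$
and using $B\in\Psi^{\tmu}$, we see that
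$C_0:=\sup_jj^{-\tmu}|[W]_{jj}|$ is finite. This proves \eqref{b2}.
\end{proof}

\section{Diagonalization by a contraction}\label{contr}

\subsection{A paraproduct of matrices}

Let $A(\phi)=\sum_kA(k)e^{\ir k\cdot\phi}$ be a matrix valued Fourier
series. For $p=(k,k_0)\in\Z^{n+1}$, let $A_p$ be the part of
$A(k)e^{\ir k\cdot\phi}$ which lies on the diagonal $i-j=k_0$. Thus
$A=\sum_pA_p$ and $A_0=[A]$, and a product $A_pB_q$ has only a component of
index $p+q$. For $s\ge0$ define the complete norms
$$
|A|_s:=\sum_{p=(k,k_0)}\jb p^s\sup_{i-j=k_0}|A_{ij}(k)|\ ,\qquad
\norma A_s:=|N^\delta A|_s\ge|A|_s\ ,\qquad N=\diag(j)\ .
$$
One has $|AB|_s\le|A|_s|B|_s$ and $|A^*|_s=|A|_s$. Since $i/j\le\jb{i-j}$,
for every $s\in\R$
\begin{equation}\label{embed}
\norma A_{C^r(\T^n;B(\cH^s;\cH^s))}\preceq|A|_{|s|+r}\ .
\end{equation}
Set
$$
T_AB:=\sum_{|p|\le|q|}A_pB_q\ ,\qquad \cC(A,B,X):=A\,T_BX-T_{AB}X\ ,
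$$
and note that $T_\uno B=B$. The point of the next lemma is that $\cC$ is
twice as regular as $B$ and $X$. This gain will pay for the small divisors.

\begin{lemma}\label{para}
For $s\ge0$,
$$
|T_AB|_s\le2^s|A|_0|B|_s\ ,\qquad
|\cC(A,B,X)|_{2s}\le4^s|A|_{2s}|B|_s|X|_s\ .
$$
Both bounds also hold with $\norma\cdot$ on the left hand side and on the
factor $A$.
\end{lemma}

\begin{proof}
The first bound holds because $\jb{p+q}\le2\jb q$ when $|p|\le|q|$. Next,
$$
\cC(A,B,X)=\sum_{p,q,r}\big(1_{|q|\le|r|}-1_{|p+q|\le|r|}\big)A_pB_qX_r\ .
$$
In a nonzero term $|r|$ lies between $|q|$ and $|p+q|$, so
$\big||q|-|r|\big|\le|p|$. Thus $\jb{p+q+r}\le2\jb p\min(\jb q,\jb r)$, and
$\jb{p+q+r}^2\le4\jb p^2\jb q\jb r$. This gives the second bound. For the
last statement replace $A$ by $N^\delta A$.
\end{proof}

\subsection{The diagonalization theorem}

\begin{theorem}\label{fix}
Fix $\alpha,\tau>0$ and positive constants $M_\sigma$, $\sigma\ge0$. There
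are $\epsilon_0,C,C_\sigma>0$ such that the following holds for
$|\epsilon|<\epsilon_0$. Let $a_j:\Omega\to\R$ and $R=R(\phi,\omega)$
satisfy
$$
\Lip(a_i-a_j)\le|i-j|\ ,\qquad R=R^*\ ,\qquad[R]=0\ ,
$$
and let $R$ be bounded by $M_\sigma$ and $M_\sigma$-Lipschitz on $\Omega$ in
the norm $\norma\cdot_\sigma$, for every $\sigma$. Then there are functions
$\zeta_j:\Omega\to\R$ with
\begin{equation}\label{zeta}
|\zeta_j|+\Lip\zeta_j\le C\epsilon^2j^{-\delta}
\end{equation}
and with this property. Put $\Lambda_j:=a_j+\zeta_j$. At every $\omega$ such
that
\begin{equation}\label{mel}
|\omega\cdot k+\Lambda_i-\Lambda_j|\ge\alpha\jb p^{-\tau}\qquad
\text{whenever }p:=(k,i-j)\ne0\ ,
\end{equation}
there is a unitary $U(\phi)$, with $|U-\uno|_\sigma\le C_\sigma|\epsilon|$
for all $\sigma$, such that
\begin{equation}\label{conj}
-\ir\omega\cdot\partial_\phi U+\big(\diag(a_j)+\epsilon R\big)U
=U\diag(\Lambda_j)\ .
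\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the contraction.} Let $s:=2\tau+1$. The unknown is an element
$Y$ of the ball $\norma Y_{2s}\le2M_{2s}|\epsilon|$. Given $Y$ and any
$\omega\in\Omega$, put
$$
Z:=[Y]\ ,\qquad Q:=\epsilon R-Z\ ,\qquad
\zeta_j:={\rm Re}\,Z_{jj}\ ,\qquad\Lambda_j:=a_j+\zeta_j\ .
$$
The function $g_p(t):=t/\max(t^2,\alpha^2\jb p^{-2\tau})$ equals $1/t$ for
$|t|\ge\alpha\jb p^{-\tau}$. It is bounded by $\alpha^{-1}\jb p^\tau$ and
has Lipschitz constant $\alpha^{-2}\jb p^{2\tau}$. Define $X$ and
$U=\uno+\tU$ by
\begin{equation}\label{XU}
X_{ij}(k):=-g_{(k,i-j)}(\omega\cdot k+\Lambda_i-\Lambda_j)\,Y_{ij}(k)\ ,
\qquad U=\uno+T_UX\ .
\end{equation}
Clearly $\norma X_s\preceq|\epsilon|$. The second equation reads
$\tU=X+T_{\tU}X$. By Lemma~\ref{para} it is solved by a Neumann series, and
$\norma\tU_s\preceq|\epsilon|$. The equation for $Y$ is
\begin{equation}\label{FP}
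Y=\epsilon R+\cN\ ,\qquad \cN:=-T_{\tU}(Y-Z)+\cC(Q,U,X)\ .
\end{equation}

Let $\Delta$ denote increments between two pairs $(Y,\omega)$, and put
$\varrho:=\norma{\Delta Y}_{2s}+|\epsilon||\Delta\omega|$. The argument of
$g_p$ in \eqref{XU} changes by at most
$|p||\Delta\omega|+2\norma{\Delta Y}_{2s}$. Since $2s=s+2\tau+1$, we get
$\norma{\Delta X}_s\preceq\varrho$, and then
$\norma{\Delta\tU}_s\preceq\varrho$ by Lemma~\ref{para}. Also
$\norma Q_{2s}\preceq|\epsilon|$ and $\norma{\Delta Q}_{2s}\preceq\varrho$.
Both terms of $\cN$ are multilinear and contain two factors of size
$O(\epsilon)$, so Lemma~\ref{para} gives
\begin{equation}\label{N}
\norma\cN_{2s}\preceq\epsilon^2\ ,\qquad
\norma{\Delta\cN}_{2s}\preceq|\epsilon|\varrho\ .
\end{equation}
For small $\epsilon$ the map $Y\mapsto\epsilon R+\cN$ is therefore a
contraction of the ball, and its fixed point $Y(\omega)$ satisfies
$\norma{\Delta Y}_{2s}\preceq|\epsilon||\Delta\omega|$. As $[R]=0$, we have
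$Z=[\cN]$, and \eqref{zeta} follows from \eqref{N}.

\smallskip
\emph{Step 2: the conjugacy equation.} From now on assume \eqref{mel}. Let
$L$ be the operator which multiplies each entry $A_{ij}(k)$ by
$\omega\cdot k+\Lambda_i-\Lambda_j$. Then $LX=-(Y-Z)$. The multipliers add
up in a product $A_pB_q$. Hence
$$
L(AB)=(LA)B+A(LB)\ ,\qquad L(T_AB)=T_{LA}B+T_A(LB)\ ,\qquad
L(A^*)=-(LA)^*
$$
whenever $A,B,LA,LB$ have finite norm $|\cdot|_0$. This applies to $U$:
the terms $U^{(0)}=\uno$, $U^{(a+1)}=T_{U^{(a)}}X$ of its Neumann series
satisfy $|LU^{(a)}|_0\le a|X|_0^{a-1}|LX|_0$, by induction.

Equation \eqref{FP} can be rewritten as $T_U(Y-Z)=Q+\cC(Q,U,X)$. By
\eqref{XU} its right hand side equals $QU-T_{QU}X$. Therefore
$$
LU=T_{LU}X-T_U(Y-Z)=T_{LU+QU}X-QU\ .
$$
So the error $F:=LU+QU$ satisfies $F=T_FX$. Since $|F|_0<\infty$ and
$|X|_0<1$, it vanishes:
\begin{equation}\label{LU}
LU+(\epsilon R-Z)U=0\ .
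\end{equation}

\smallskip
\emph{Step 3: regularity.} Suppose $|Y|_\sigma\preceq|\epsilon|$ for some
$\sigma\ge2s$. By \eqref{XU} and Lemma~\ref{para},
\begin{equation}\label{boot}
|X|_{\sigma-\tau}+|\tU|_{\sigma-\tau}\preceq|\epsilon|\ .
\end{equation}
Write \eqref{FP} as $Y+T_{\tU}Y=\epsilon R+[\tU]Z+\cC(Q,U,X)$. Since
$2(\sigma-\tau)\ge\sigma+1$, Lemma~\ref{para} shows that the right hand side
is $O(\epsilon)$ in the norm $|\cdot|_{\sigma+1}$. For $J\ge1$ let
$|\cdot|_w$ be the norm with the weight $w(p):=\jb p^\sigma\min(\jb p,J)$,
so that $|Y|_w<\infty$. For $|p|\le|q|$ the mean value theorem gives
$w(p+q)\le w(q)+(\sigma+1)2^\sigma|p|\jb q^\sigma$. Hence, with $C'$
independent of $J$,
$$
|Y|_w\le|\tU|_0|Y|_w+C'\big(|\tU|_1|Y|_\sigma+|\epsilon|\big)\ .
$$
We may assume $|\tU|_0\le1/3$, a condition which does not involve $\sigma$.
Absorbing the first term and letting $J\to\infty$, we get
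$|Y|_{\sigma+1}\preceq|\epsilon|$. By induction \eqref{boot} holds for all
$\sigma\geq 2s$.

\smallskip
\emph{Step 4: unitarity.} By \eqref{LU} and $R=R^*$,
$$
L(U^*U)=U^*(Z-Z^*)U\ .
$$
The left hand side has no component of index $p=0$, while $Z-Z^*$ has only
this component. Hence
$|Z-Z^*|_0\le(2|\tU|_0+|\tU|_0^2)\,|Z-Z^*|_0$, which forces $Z=Z^*$. Now
\eqref{LU} is exactly \eqref{conj}. Moreover $L(U^*U)=0$, so by \eqref{mel}
$U^*U$ is a constant diagonal matrix, equal to $\uno+O(\epsilon)$. The
operator $U(U^*U)^{-1/2}$ thus satisfies \eqref{conj} and the same estimates
as $U$. It is an isometry, and it is invertible because $|\tU|_0<1$. So it
is the required unitary operator.
\end{proof}

\section{Measure estimate (end of the proof of
Theorem \ref{thm})}\label{meas}

By \eqref{gap} there is $c\in(0,1]$ such that
$\lambda_i-\lambda_j\ge c(i-j)j^{d-1}$ for $i>j$. Put
$$
\kappa:=\frac1{d-1}\quad\text{if }l>1\ ,\qquad
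\kappa:=\frac{n+2}{\delta}\quad\text{if }l=1\ ,\qquad
\tau:=n+\kappa+1\ .
$$

\begin{lemma}\label{measure}
Let $0<\alpha\le\min(\gamma/2,c/4)$. Let $\Lambda_j=\lambda_j+u_j(\omega)$,
where the $u_j$ are real and satisfy on $\Omega$
\begin{equation}\label{u}
|u_i-u_j|+\Lip(u_i-u_j)\le\frac c{16}(i-j)j^{-\delta}\ ,\qquad i>j\ .
\end{equation}
Then \eqref{mel} holds on a closed subset of $\Omega_\gamma$ whose
complement in $\Omega_\gamma$ has measure at most $C'_\gamma\alpha$. The
constant $C'_\gamma$ is independent of $\alpha$ and of the $u_j$.
\end{lemma}

\begin{proof}
The conditions \eqref{mel} are closed, and those with $i=j$ hold on
$\Omega_\gamma$. By symmetry it suffices to consider $k_0:=i-j\ge1$. Suppose
that the condition with indices $(i,j,k)$ fails at some
$\omega\in\Omega_\gamma$. Then
$$
2|k|\ge|\omega\cdot k|\ge\Lambda_i-\Lambda_j-\alpha\ge
\frac c4\,k_0\,j^{d-1}\ .
$$
So $k\ne0$ and $k_0\le8|k|/c$, and the right hand side of \eqref{u} is at
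most $|k|j^{-\delta}/2$. If $l>1$ we also get $j\preceq|k|^\kappa$. If $l=1$,
then $\lambda_i-\lambda_j=2k_0$ and
$$
\frac\gamma2\jb k^{-n-1}\le|\omega\cdot k+2k_0|-\alpha\jb k^{-\tau}
\le|u_i-u_j|\le\frac{|k|}2\,j^{-\delta}\ ,
$$
so again $j\preceq|k|^\kappa$, with a constant depending on $\gamma$. For
each $k$, then, only $O(|k|^{1+\kappa})$ pairs $(i,j)$ matter.

Fix such a pair, and take $v\in\{\pm1\}^n$ with $k\cdot v=|k|$. In the
direction $v$ the function $\omega\cdot k+\Lambda_i-\Lambda_j$ increases at
rate at least $|k|/2$. By Fubini's theorem the condition fails on a set of
measure $O(\alpha|k|^{-\tau-1})$. The total is
$\preceq\alpha\sum_{k\ne0}|k|^{-n-1}\preceq\alpha$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm}]
First fix a small $\gamma$, and choose $\alpha$ in Lemma~\ref{measure} with
$C'_\gamma\alpha\le\gamma$. Take $\Phi_1$ and $B$ from
Theorem~\ref{smooth}. If $|\epsilon|$ is below a threshold depending on
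$\gamma$, Theorem~\ref{fix} applies to $a_j:=\lambda_j+\epsilon b_j$ and
$R:=B-[B]\in\cM^{-\delta}$. After lowering the threshold, \eqref{b1} and
\eqref{zeta} show that $u_j:=\epsilon b_j+\zeta_j$ satisfies \eqref{u}. So
\eqref{mel} holds on a closed subset of $\Omega_\gamma$ whose complement in
$\Omega$ has measure $O(\gamma)$.

On this set $\Phi_\omega:=\Phi_1U$ is unitary and conjugates $K+\epsilon W$
to $-\ir\omega\cdot\partial_\phi+\diag(\Lambda_j)$. Put
$\lambda_j^\infty:=\Lambda_j$. By \eqref{b2}, \eqref{zeta} and
$-\delta\le\tmu$, the bound \eqref{dla} holds with $C_\lambda:=C_0+1$, again
after lowering the threshold. Lemma~\ref{flow}(i) and \eqref{embed} give
items 2 and 3 (for the inverse, use duality). Since $m_a\le\mu$ and
$\mu\ge0$, they also give
$$
\norma{\Phi_\omega(\phi)-\uno}_{B(\cH^{s+\mu};\cH^s)}
\le C_{s,\gamma}|\epsilon|\qquad\text{for all }s\ .
$$

It remains to let $\gamma$ tend to zero slowly with $\epsilon$. For the
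integers $q\ge q_0$, with $q_0$ large, choose $\epsilon_q\le1$ strictly
decreasing to $0$, below the threshold for $\gamma=1/q$, and such that
$C_{s,1/q}\,\epsilon_q^{1/2}\le1$ for all integers $|s|\le q$. Put
$\epsilon_*:=\epsilon_{q_0}$, and use the construction with $\gamma=1/q$
when $\epsilon_{q+1}\le|\epsilon|<\epsilon_q$. For $\epsilon=0$ take
$\Omega(0)=\Omega$ and $\Phi_\omega=\uno$. Item 1 follows. For an integer
$s$, item 4 holds with constant $1$ when $q\ge|s|$, and only finitely many
other values of $q$ occur. For general $s$ it follows by interpolation.
\end{proof}

\appendix
\section{Two technical lemmas}

In the region $E=h_0\ge1$, let $\theta\in\T$ be $\nu(E)$ times the time
which the flow of $h_0$ takes to go from $(0,\sqrt E)$ to $(x,\xi)$.

\begin{lemma}\label{angle}
For $E\ge1$ one has $\nu\asymp E^{(d-1)/d}$ and
$|(E\partial_E)^a\nu|\preceq\nu$. On smooth functions supported in
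$h_0\ge2$, the seminorms of $S^{(l+1)m}$ are equivalent to the seminorms
$\sup E^{-m/d}|(E\partial_E)^a\partial_\theta^bf|$, $a,b\ge0$.
\end{lemma}

\begin{proof}
Put $\rho:=E^{1/2l}\asymp\lambda$ and $u:=1/\rho$. The function
$V_u(y):=u^{2l}V(y/u)$ is a polynomial in $(u,y)$. For all $u\in[0,1]$,
including $u=0$, it satisfies $yV_u'(y)>0$ when $y\neq0$. So the level set
$v^2+V_u(y)=1$ is a periodic orbit of the Hamiltonian $v^2+V_u(y)$, which
crosses $y=0$ transversally at $(0,1)$. Its frequency $\nu_0(u)>0$ is thus
smooth on $[0,1]$. The components $y(u,\theta)$, $v(u,\theta)$ of its
parametrization by the angle belong to $\cA:=C^\infty([0,1]\times\T)$. By
scaling,
$$
x=\rho\,y(u,\theta)\ ,\qquad\xi=\rho^l\,v(u,\theta)\ ,\qquad
\nu=\rho^{l-1}\nu_0(u)\ .
$$
As $2lE\partial_E=\rho\partial_\rho=-u\partial_u$, the claims on $\nu$
follow. Furthermore
$$
\partial_\theta=y_\theta\,\rho\partial_x+v_\theta\,\rho^l\partial_\xi\ ,
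\qquad
\rho\partial_\rho=(y-uy_u)\,\rho\partial_x+(lv-uv_u)\,\rho^l\partial_\xi\ .
$$
Apply these identities to $h_0$. They show that the two rows of coefficients
have scalar products $0$ and $2l$ with $(V_u'(y),2v)$, also at $u=0$ by
continuity. The first row never vanishes, so the matrix of coefficients has
an inverse with entries in $\cA$.

Consequently the four fields $\partial_\theta$, $\rho\partial_\rho$,
$\rho\partial_x$, $\rho^l\partial_\xi$ preserve $\cA$ and map $\rho$ into
$\rho\cA$. By induction, the operators
$(\rho\partial_\rho)^a\partial_\theta^b$ and the operators
$\rho^{la+b}\partial_\xi^a\partial_x^b$ are finite linear combinations of
each other with coefficients in $\cA$. These coefficients are bounded, and
$\rho^{(l+1)m}=E^{m/d}$.
\end{proof}

The second lemma is a weak form of the usual functional calculus, which has
a direct proof.

\begin{lemma}\label{func}
If $z\in\widetilde\Sigma^m$ with $0<m<1$, then
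$z(h_0)^w-\diag(z(\lambda_j))\in\cM^{m-1}$.
\end{lemma}

\begin{proof}
Write $z(E)-z(\lambda_j)=q_j(E)(E-\lambda_j)$, where
$q_j(E):=\int_0^1\partial_Ez(tE+(1-t)\lambda_j)\,dt$. Since
$\jb{tE+(1-t)\lambda_j}\ge t\jb E$,
$$
|\partial_E^aq_j|\preceq\jb E^{m/d-1-a}\int_0^1t^{m/d-1}dt\ ,
$$
so the symbols $q_j(h_0)$ form a bounded set in $\Sigma^{m-d}$. By (F1) the
operators $F_j:=(q_j(h_0)h_0)^w-q_j(h_0)^wH_0$ form a bounded set in
$\Psi^{m-1}$, and
$$
z(h_0)^w-z(\lambda_j)=q_j(h_0)^w(H_0-\lambda_j)+F_j\ .
$$
Applying this to $e_j$, we see that the $j$-th column of
$z(h_0)^w-\diag(z(\lambda_i))$ is the $j$-th column of $F_j$.
Lemma~\ref{decay} gives the required bound. The same argument applies to the
derivatives of $z$ in $\omega$.
\end{proof}

\end{document}
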